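\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\dimH{\operatorname{dim_H}}
\def\diam{\operatorname{diam}}
\def\area{\operatorname{area}}
\def\length{\operatorname{length}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Escaping sets of functions of arbitrary growth]{On the measure and the dimension of the escaping set of an entire function of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We estimate the size of the escaping set of a transcendental entire function $f$ in terms of the ratio $\log M(r,f)/T(r,f)$, with no assumption on the growth or the singular values of~$f$. If this ratio is at most $1+(\log r)^{-\delta}$ for most $r$, then the escaping set has positive area. This applies to every power series with Fej\'er gaps and, almost surely, to every power series with random signs. If the ratio is at most $(\log r)^p$ for most $r$, then the Hausdorff dimension is at least $1+1/(1+p)$, and this is sharp. The same statements hold for the Julia set unless there is a multiply connected Fatou component. We also show that both sets have Hausdorff dimension $2$ whenever $f$ is built from polynomials by addition, multiplication and exponentiation.
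\end{abstract}
\maketitle

\section{Introduction and results}
Let $f$ be a transcendental entire function. Its Fatou set $F(f)$ is the largest open set in which the iterates $f^n$ are normal, its Julia set is $J(f):=\C\setminus F(f)$, and its escaping set is $I(f):=\{z: f^n(z)\to\infty\}$. We write $M(r,f)$ for the maximum modulus and $T(r,f)$ for the Nevanlinna characteristic. The fast escaping set $A(f)\subset I(f)$ consists of the points $z$ for which there is an $l$ with $|f^{n+l}(z)|\geq M^n(R,f)$ for all~$n$. Here $M^n$ is the $n$-th iterate of $M(\cdot,f)$, and all large $R$ give the same set~\cite{RS}. A survey of these sets is given in~\cite{BR}.

McMullen~\cite{McM} discovered that the Julia set and the escaping set have positive area for $\sin(\alpha z+\beta)$ and Hausdorff dimension $2$ for $\lambda e^z$. Much work since then has asked which entire functions share these properties. In the class $B$ of functions with a bounded set of singular values, where $I(f)\subset J(f)$ by~\cite{EL}, Bara\'nski~\cite{Bar} and Schubert~\cite{Sch} obtained dimension $2$ for all functions of finite order. Bergweiler, Karpi\'nska and Stallard~\cite{BKS} extended this as follows.

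\begin{theorema}
Let $f\in B$ and $q\geq1$. If
\begin{equation}\label{growth}
\log\log M(r,f)\leq(\log r)^{q+o(1)},
\end{equation}
then $\dimH I(f)\geq 1+1/q$.
\end{theorema}

For every $q>1$ the bound is attained by examples of Stallard~\cite{Sta}, and for faster growth $I(f)$ may have dimension~$1$; see~\cite{ReS}. Outside the class $B$, dimension $2$ was proved by Bergweiler and Karpi\'nska~\cite{BK} for regularly growing functions of finite order, and recently by Cui~\cite{Cui} for functions of finite order that are bounded on a curve tending to~$\infty$. Without an upper bound on the growth there is the following theorem of Bergweiler~\cite{Ber12}, which concerns the packing dimension only.

\begin{theoremb}
If $\log\log M(r,f)/\log\log r\to\infty$ and all components of $F(f)$ are simply connected, then $I(f)\cap J(f)$ has packing dimension~$2$.
\end{theoremb}

The criteria for positive area in~\cite{AB,Ber18,BCh,Six} also require finite order, together with information on the singular values, the zeros or the logarithmic derivative. Finite order alone is not enough: Bergweiler and Cui~\cite{BC} found functions of every positive order for which $I(f)$ has area zero.

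We show that growth conditions can be replaced by a comparison of $\log M(r,f)$ with $T(r,f)$. Let us say that a statement holds \emph{for most $r$} if it holds outside a set $E\subset[1,\infty)$ such that
\[
\int_{E\cap[1,r]}\frac{ds}{s}=O\bigl((\log r)^{1-\beta}\bigr)
\]
for some $\beta>0$. Exceptional sets of finite logarithmic measure are thus allowed.

\begin{theorem}\label{thm1}
Let $f$ be a transcendental entire function and let $\delta>0$. Suppose that
\begin{equation}\label{hyp1}
\log M(r,f)\leq\bigl(1+(\log r)^{-\delta}\bigr)T(r,f)\quad\text{for most } r.
\end{equation}
Then $A(f)$ has positive area. More precisely, there exists $\beta>0$ such that
\begin{equation}\label{concl1}
\iint_{\{1<|z|<r\}\setminus A(f)}\frac{dx\,dy}{|z|^2}=O\bigl((\log r)^{1-\beta}\bigr).
\end{equation}
If $F(f)$ has no multiply connected component, then $A(f)$ may be replaced by $A(f)\cap J(f)$.
\end{theorem}

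The integral over the whole annulus is $2\pi\log r$, so $A(f)$ has logarithmic density~$1$. The factor $1+(\log r)^{-\delta}$ cannot be replaced by any constant greater than~$1$; see Remark~\ref{rem1}.

Bergweiler and Rempe~\cite[Section~9.2]{BR} ask about the measure of the escaping set for the random entire functions of Littlewood and Offord, and for Gaussian and Steinhaus entire functions. The following result covers all of these, whatever the size of the coefficients.

\begin{cor}\label{cor1}
Let $X_0,X_1,\dots$ be independent symmetric complex random variables such that $f(z)=\sum X_nz^n$ is almost surely a transcendental entire function. Then almost surely the conclusions of Theorem~\ref{thm1} hold.
\end{cor}

In particular, every transcendental entire function acquires an escaping set of positive area after almost every change of the signs of its Taylor coefficients. For gap series no randomness is needed.

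\begin{cor}\label{cor2}
Let $f(z)=c_0+\sum_{k\geq1} c_kz^{\lambda_k}$ be a transcendental entire function with Fej\'er gaps, that is, with $\sum 1/\lambda_k<\infty$. Then the conclusions of Theorem~\ref{thm1} hold.
\end{cor}

If the ratio is larger, the area may vanish, as it does for $I(e^z)$ by~\cite{EL}. The ratio still controls the dimension.

\begin{theorem}\label{thm2}
Let $f$ be a transcendental entire function and let $p>0$. Suppose that
\begin{equation}\label{hyp2}
\log M(r,f)\leq(\log r)^{p}\,T(r,f)\quad\text{for most } r.
\end{equation}
Then
\[
\dimH A(f)\geq 1+\frac1{1+p}.
\]
If $F(f)$ has no multiply connected component, then $A(f)$ may be replaced by $A(f)\cap J(f)$.
\end{theorem}

Thus the dimension is $2$ whenever $\log M(r,f)=O(T(r,f))$ for most $r$, however fast $f$ grows. Condition~\eqref{growth} implies~\eqref{hyp2} for every $p>q-1$; see Remark~\ref{rem2}. Hence Theorem~A is a special case, and it remains true outside the class~$B$. An extension of this kind to functions bounded on a curve was suggested in~\cite{Cui}, where further work with X.~Li is announced. Stallard's examples, with $q$ slightly less than $1+p$, show that Theorem~\ref{thm2} is sharp for every~$p$. Bishop's Julia sets of dimension~$1$, which occur for functions of order zero~\cite{Bis}, show that the assumption on $F(f)$ is needed in its last sentence.

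The function $\exp(e^z)$ does not satisfy~\eqref{hyp2}, but our method applies to it as well. Let $\mathcal E$ be the smallest class of entire functions that contains the polynomials and is closed under sums, products and $g\mapsto e^g$. It is closed under composition and contains, for instance, $z^2+\sin(e^z)+\exp(z\cos z^3)$.

\begin{theorem}\label{thm3}
If $f\in\mathcal E$ is transcendental, then $\dimH(I(f)\cap J(f))=2$.
\end{theorem}

As in~\cite{Ber12,BK}, we use estimates of $f'/f$ to find disks which $\log f$ maps univalently onto large domains. Such estimates fail for some radii, and orbits have to avoid these. For the functions he considers, Cui~\cite{Cui} achieves this by prescribing $|f|$ at each step. We have no such freedom, since $\log|f|$ may be nearly constant on circles. Instead we show that the distribution of a random orbit stays so spread out that the exceptional radii are unlikely ever to be visited. The three theorems are proved in Sections~\ref{sec3}--\ref{sec5} and the corollaries in Section~\ref{sec6}.

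\section{Preliminary lemmas}
For Nevanlinna theory we refer to~\cite{GO}. We write $D(c,h)$ for the open disk with center $c$ and radius $h$, and $C$ for positive constants which may change from line to line. We work in the variable $\zeta=\log z$ and put
\begin{gather*}
G(\zeta):=f(e^\zeta),\qquad u:=\log|G|,\qquad \varphi:=G'/G,\\
a(t):=T(e^t,f),\qquad b(t):=\log M(e^t,f).
\end{gather*}
Then $|\nabla u|=|\varphi|$. The functions $a$ and $b$ are convex, and $a'$ and $b'$ denote their right derivatives. Since $f$ is transcendental, $a(t)/t$ and $b(t)/t$ tend to $\infty$, and by convexity they eventually increase. So for large $t$ and all $h>0$ we have $a(t)\leq ta'(t)$ and $b(t)\leq tb'(t)$, as well as the classical estimate
\begin{equation}\label{ab}
a(t)\leq b(t)\leq\coth(h/2)\,a(t+h).
\end{equation}

Let $S:=\{\zeta:\re\zeta\geq1,\ -\pi<\im\zeta\leq\pi\}$ and $Q_j:=\{\zeta\in S: j\leq\re\zeta<j+1\}$. A subset of $\N$, of $[1,\infty)$ or of $S$ is called \emph{thin} if its part in $\{\re\zeta\leq x\}$ has cardinality, length or area $O(x^{1-\beta})$, respectively, for some $\beta\in(0,1)$. It is enough to check this bound for the part in $\{x\leq\re\zeta\leq2x\}$.

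The first lemma is a growth lemma of Borel--Nevanlinna type.

\begin{lemma}\label{convex}
Let $g\in\{a,b\}$, $w:=g/g'$ and $0<\gamma<1/2$. Then
\begin{equation}\label{reg}
g'\bigl(t+t^{-2\gamma}w(t)\bigr)\leq(1+t^{-\gamma})\,g'\bigl(t-t^{-2\gamma}w(t)\bigr)
\end{equation}
for all $t$ outside a thin set.
\end{lemma}

\begin{proof}
For large $y$ define $\tau(y)$ by $g(\tau(y))=e^y$. The function $\chi(y):=1/g'(\tau(y))$ is non-increasing, and $\tau'(y)=e^y\chi(y)\leq\tau(y)$ almost everywhere. Let $x$ be large, $\tau(y_1)=x$, $\tau(y_2)=2x$, $\eta:=4x^{-2\gamma}$ and $\eps:=(2x)^{-\gamma}$. Then
\[
\int_{y_1}^{y_2}e^y\chi(y\pm\eta)\,dy=e^{\mp\eta}\bigl(\tau(y_2\pm\eta)-\tau(y_1\pm\eta)\bigr)=x+O(\eta x).
\]
If $\chi(y-\eta)>(1+\eps)\chi(y+\eta)$, then $\chi(y)\leq2(\chi(y-\eta)-\chi(y+\eta))/\eps$. The corresponding points $t=\tau(y)\in[x,2x]$ therefore form a set of length $O(\eta x/\eps)=O(x^{1-\gamma})$. For any other $t=\tau(y)\in[x,2x]$ the derivative $g'$ varies at most by the factor $1+\eps$ on $[\tau(y-\eta),\tau(y+\eta)]$. Both endpoints of this interval then have distance at least $\eta w(t)/2$ from $t$, and~\eqref{reg} follows.
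\end{proof}

Next we need a local form of the standard estimate for the logarithmic derivative.

\begin{lemma}\label{logder}
Let $g\not\equiv0$ be holomorphic in $D(c,5h)$, let $K\geq1$ and suppose that
\[
\sup_{D(c,5h)}\log|g|\leq\sup_{D(c,2h)}\log|g|+K.
\]
Then, with an absolute constant $C$, the following hold.
\begin{itemize}
\item[(i)] The function $g$ has at most $CK$ zeros in $D(c,4h)$.
\item[(ii)] For $q\in\{1,3/2\}$ the norm of $g'/g$ in $L^q(D(c,h))$ is at most $CKh^{2/q-1}$.
\item[(iii)] Let $\Lambda\geq1$ and $0<\rho\leq h$. For all $\zeta\in D(c,h)$ outside a set of area at most $C(h^2/\Lambda+K\rho^2)$ we have $|g'/g|\leq\Lambda K/h$ throughout $D(\zeta,\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $c=0$ and $h=1$. Let $\zeta_k$ be the zeros of $g$ in $D(0,4)$ and let $\Gamma$ be the Green function of $D(0,5)$. Then
\[
\sup\log|g|-\log|g|=v+\sum_k\Gamma(\cdot,\zeta_k),
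\]
where $v$ is non-negative and harmonic in $D(0,4)$. The left side is at most $K$ at some point $\zeta_0$ with $|\zeta_0|\leq2$. As $\Gamma(\zeta_0,\zeta_k)\geq1/C$, we obtain~(i). By Harnack's inequality, $|\nabla v|\leq CK$ in $D(0,3)$. In this disk we thus have
\[
\left|\frac{g'(\zeta)}{g(\zeta)}\right|\leq H(\zeta):=CK+C\sum_k\frac1{|\zeta-\zeta_k|},
\]
which gives~(ii). For~(iii) remove the set where $H>\Lambda K/2$ and the disks $D(\zeta_k,2\rho)$. If $\zeta$ has not been removed, then $H\leq2H(\zeta)$ in $D(\zeta,\rho)$.
\end{proof}

The next lemma follows by applying Vitali's covering lemma to the concentric disks with one fifth of the radius.

\begin{lemma}\label{vitali}
Let $W,B\subset\C$ be measurable, with $W$ bounded. Suppose that each point of $W$ is the center of a disk of radius at most $R$ in which $B$ has relative area at most~$\eps$. Then $\area(W\cap B)$ is at most $25\eps$ times the area of the $R$-neighborhood of~$W$.
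\end{lemma}

Put $d_\zeta:=1/|\varphi(\zeta)|$ and $\Delta_\zeta:=D(\zeta,100d_\zeta)$. We call $\zeta$ \emph{regular} if $0<d_\zeta\leq1/100$ and
\[
|\varphi-\varphi(\zeta)|\leq\tfrac12|\varphi(\zeta)|\quad\text{in }\Delta_\zeta.
\]
In this case the difference quotients of $\log G$ in $\Delta_\zeta$ have modulus between $\frac12|\varphi(\zeta)|$ and $\frac32|\varphi(\zeta)|$. So $|u-u(\zeta)|\leq150$ in $\Delta_\zeta$. Moreover, if $e^\omega=G(\zeta)$, then there is a holomorphic map $\psi:D(\omega,50)\to\Delta_\zeta$ with $\psi(\omega)=\zeta$, $G\circ\psi=\exp$ and
\begin{equation}\label{lip}
\tfrac23d_\zeta|\xi-\xi'|\leq|\psi(\xi)-\psi(\xi')|\leq2d_\zeta|\xi-\xi'|.
\end{equation}

The argument for the second part of the following lemma is the one used in~\cite{Ber12}.

\begin{lemma}\label{orbit}
Suppose that $G(\xi_n)=\exp\xi_{n+1}$ for $n\geq0$ and that $t_n:=\re\xi_n\to\infty$. Put $z:=\exp\xi_0$.
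\begin{itemize}
\item[(i)] If $t_{n+1}\geq b(t_n-t_n^{1-\beta})$ for some $\beta>0$ and all large $n$, then $z\in A(f)$.
\item[(ii)] If each $\xi_n$ lies in a disk $D(\zeta,20d_\zeta)$ with $\zeta$ regular, and if $F(f)$ has no multiply connected component, then $z\in J(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) After omitting finitely many terms we may assume that $t_0$ is large, that the hypothesis holds for all $n$, and that $t_{n+1}\geq2t_n$. Then $\alpha_n:=\prod_{k\geq n}(1-t_k^{-\beta})\geq1/2$. Since $b(t)/t$ increases,
\[
b(\alpha_nt_n)\leq\alpha_{n+1}b(t_n-t_n^{1-\beta})\leq\alpha_{n+1}t_{n+1}.
\]
Hence $|f^n(z)|=e^{t_n}\geq M^n(e^{t_0/2},f)$.

(ii) Every large circle about $0$ meets $J(f)$. So for large $n$ there is a point within distance $\pi$ of $\xi_n$ whose exponential lies in $J(f)$. By~\eqref{lip}, for every $k$ there is a solution $\psi$ of $G\circ\psi=\exp$ in $D(\xi_{k+1},20)$ which maps $\xi_{k+1}$ to $\xi_k$ and has Lipschitz constant at most $1/50$. Applying these maps we find points of $J(f)$ arbitrarily close to~$z$.
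\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}
Let $\mathfrak m$ be the measure on $S$ with density $1/\re\zeta$ with respect to area. For $\zeta\in S$ with $u(\zeta)\geq1$ we define $\Phi(\zeta)\in S$ by $\exp\Phi(\zeta)=G(\zeta)$. The following lemma holds for every transcendental entire function.

\begin{lemma}\label{main}
Let $0<\gamma<1/4$. There exists a measurable set $Z\subset S$ of regular points with the following properties.
\begin{itemize}
\item[(i)] The set of all $\zeta\in S\setminus Z$ whose real part $t$ satisfies $a(t)\geq(1-t^{-4\gamma})b(t)$ is thin.
\item[(ii)] If $\zeta\in Z$ and $t=\re\zeta$, then $u(\zeta)\geq b(t-t^{1-3\gamma})\geq1$ and $|\varphi(\zeta)|\geq u(\zeta)/(2t)$.
\item[(iii)] $\mathfrak m(Z\cap\Phi^{-1}(X))\leq32\,\mathfrak m(X)$ for every measurable $X\subset S$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\nu=\nu(t):=b'(t)$ and $h=h(t):=t^{-2\gamma}b(t)/\nu$. Then $h\leq t^{1-2\gamma}$ and $\nu h\geq t^{1-2\gamma}$ for large $t$. Let $W$ be the set of all $\zeta\in\C$ for which $t=\re\zeta$ is sufficiently large, satisfies~\eqref{reg} with $g=b$, and is such that
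\begin{equation}\label{high}
u(\zeta)\geq(1-t^{-3\gamma})b(t)=b(t)-t^{-\gamma}\nu h.
\end{equation}
Let $Z$ be the set of all $\zeta\in W\cap S$ for which also
\begin{equation}\label{flat}
|\varphi-\nu(t)|\leq\nu(t)/5\quad\text{in }D(\zeta,200/\nu(t)).
\end{equation}
These points are regular. Property~(ii) holds because $b(t)/t$ increases and $\nu\geq b(t)/t$.

To prove~(i), suppose that $a(t)\geq(1-t^{-4\gamma})b(t)$. On the line $\re\zeta=t$ the non-negative function $b(t)-u^+$ has mean value at most $t^{-4\gamma}b(t)$. So~\eqref{high} fails on a proportion at most $t^{-\gamma}$ of each period. By Lemma~\ref{convex} it remains to show that $(W\cap S)\setminus Z$ is thin.

Let $c\in W$ and $t=\re c$. By~\eqref{reg} we have $|b'-\nu|\leq t^{-\gamma}\nu$ in $[t-h,t+h]$. Together with~\eqref{high} this shows that $g(\zeta):=G(\zeta)e^{-\nu\zeta}$ satisfies
\[
\log|g|\leq\log|g(c)|+K\quad\text{in }D(c,h),\qquad K:=2t^{-\gamma}\nu h\geq1.
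\]
We apply Lemma~\ref{logder}(iii) with $h/5$ in place of $h$, with $\Lambda=t^\gamma/200$ and with $\rho=400/\nu$. For all $\zeta\in D(c,h/5)$ outside a set of area $O(t^{-\gamma}h^2)$ we obtain $|\varphi-\nu|\leq\nu/20$ in $D(\zeta,400/\nu)$. Since $|\nu(\re\zeta)-\nu|\leq t^{-\gamma}\nu$, these points $\zeta$ satisfy~\eqref{flat}. Now apply Lemma~\ref{vitali} to the part of $W$ in the rectangle $x\leq\re\zeta\leq2x$, $|\im\zeta|\leq x$. It shows that~\eqref{flat} fails only on a subset of area $O(x^{2-\gamma})$. All conditions are $2\pi i$-periodic, so the part of this subset in $S$ has area $O(x^{1-\gamma})$. This proves~(i).

For~(iii), fix $\omega\in\Phi(Z)$ and put $y:=\re\omega$. By~\eqref{high} the point $\omega$ has only finitely many preimages $\zeta_1,\dots,\zeta_N$ in $Z$. Let $t$ be the largest of their real parts, and let $\nu$ and $h$ belong to this~$t$. Then
\[
b(\re\zeta_k)\geq y\geq b(t)-t^{-\gamma}\nu h>b(t-h).
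\]
Hence $\re\zeta_k\geq t-h\geq t/2$, and $|\varphi(\zeta_k)|\geq\nu/2$ by~\eqref{reg} and~\eqref{flat}. Jensen's formula for $f-e^\omega$ in the disk of radius $e^{t+h}$ yields
\[
Nh\leq b(t+h)+\log2-\log|f(0)-e^\omega|\leq b(t+h)-y+2\leq4\nu h.
\]
Consequently
\[
\sum_{k=1}^N\frac1{|\varphi(\zeta_k)|^2\re\zeta_k}\leq\frac{32}{t\nu}\leq\frac{32}{b(t)}\leq\frac{32}y,
\]
and~(iii) follows by a change of variables.
\end{proof}

Suppose now that~\eqref{hyp1} holds, and apply the lemma with $4\gamma\leq\delta$. Then $S\setminus Z$ is thin. Thus the sets $E_x:=\{\zeta\in S\setminus Z:\re\zeta\geq x\}$ satisfy $\mathfrak m(E_x)\leq Cx^{-\beta}$ for some $\beta\in(0,1)$. Define $L$ by $L^\beta=64$. If $x$ is large, then $\re\Phi(\zeta)\geq L\re\zeta$ for all $\zeta\in Z$ with $\re\zeta\geq x$, by~(ii).

If $\re\zeta\geq x$ and the $\Phi$-orbit of $\zeta$ is outside $Z$ for the first time after $n$ steps, then $\Phi^n(\zeta)\in E_{L^nx}$. By~(iii) the set of points with $\re\zeta\geq x$ whose orbit does not stay in $Z$ has $\mathfrak m$-measure at most
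\[
\sum_{n=0}^\infty32^n\,C(L^nx)^{-\beta}=2Cx^{-\beta}.
\]
Its part in $\{x\leq\re\zeta\leq2x\}$ therefore has area $O(x^{1-\beta})$. If the orbit of $\zeta$ stays in $Z$, then Lemma~\ref{orbit} shows that $e^\zeta\in A(f)$, and that $e^\zeta\in J(f)$ if there is no multiply connected Fatou component. Since area in $S$ corresponds to $dx\,dy/|z|^2$, the theorem follows.\qed

\begin{remark}\label{rem1}
The functions in~\cite[Section~3]{BC}, whose escaping sets have area zero, depend on a large parameter, which we call~$\alpha$. Lemmas~3.1 and~3.2 of that paper give $b(t+\log\alpha)\leq Cb(t)$ for large $t$, with $C$ independent of~$\alpha$. With $h:=\sqrt{\log\alpha}$, convexity and~\eqref{ab} yield
\[
b(t+h)\leq(1+C/h)\,b(t)\leq(1+C/h)\coth(h/2)\,a(t+h).
\]
So for each $\eps>0$ there is a function with $\area I(f)=0$ and $\log M(r,f)\leq(1+\eps)T(r,f)$ for all large~$r$. We do not know whether $\log M(r,f)\sim T(r,f)$, without any rate, implies positive area.
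\end{remark}

\section{Proof of Theorem~\ref{thm2}}
We first give a criterion which turns a supply of regular points into a lower bound for the dimension. Integrals of densities are taken with respect to area.

\begin{proposition}\label{crit}
Let $1<s<2$ and $\kappa\geq0$, and let $\mathcal N\subset\N$ have thin complement. For $j\in\mathcal N$ let $\sigma_j$ be a probability density carried by a measurable set $X_j\subset D(j,5)$ of regular points. Suppose that
\begin{itemize}
\item[(a)] $\inf_{X_j}u/j\to\infty$;
\item[(b)] $\sigma_j\leq\eps_j|\varphi|^{2-s}(j/u)^\kappa$ on $X_j$, where $\eps_j\to0$;
\item[(c)] $\int_D\sigma_j\leq Cj^\kappa(\diam D)^s$ for every disk $D$;
\item[(d)] either $\mathcal N$ contains all large integers, or for all large $y$ we have
\[
\sum_{j\in\mathcal N}\frac1j\int_{\{|u-y|\leq1\}}\sigma_j\leq\frac Cy.
\]
\end{itemize}
Then $I(f)$ has a subset of Hausdorff dimension at least $s$ which lies in $J(f)$ if $F(f)$ has no multiply connected component. This subset lies in $A(f)$ if, for some $\beta>0$,
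\begin{equation}\label{fast}
u\geq b(j-j^{1-\beta})\quad\text{on }X_j.
\end{equation}
\end{proposition}

\begin{proof}
Let $j\in\mathcal N$ be large. Choose a maximal set $\mathcal Z_j\subset X_j$ for which the disks $\Delta_\zeta$, $\zeta\in\mathcal Z_j$, are pairwise disjoint. For each $\xi\in X_j$ the disk $\Delta_\xi$ meets one of these disks $\Delta_\zeta$, and then
\[
1/3\leq d_\xi/d_\zeta\leq3,\qquad|\xi-\zeta|\leq400d_\zeta,\qquad|u(\xi)-u(\zeta)|\leq300.
\]
Partition $X_j$ into measurable sets $X_{j,\zeta}$, $\zeta\in\mathcal Z_j$, whose points $\xi$ satisfy these inequalities. Put $q_\zeta:=\int_{X_{j,\zeta}}\sigma_j$ and $k_\zeta:=\lfloor u(\zeta)\rfloor$. By~(b),
\begin{equation}\label{qz}
q_\zeta\leq C\eps_jd_\zeta^s(j/k_\zeta)^\kappa\leq\bigl(\tfrac23d_\zeta\bigr)^s(j/k_\zeta)^\kappa.
\end{equation}
Let $\psi_\zeta$ be the map in~\eqref{lip} that belongs to a value $\omega$ with $|\im\omega|\leq\pi$. Since $\overline D(k_\zeta,6)\subset D(\omega,10)$, we have
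\begin{equation}\label{nest}
\psi_\zeta\bigl(\overline D(k_\zeta,6)\bigr)\subset D(\zeta,20d_\zeta)\subset D(j,6).
\end{equation}

Consider the following Markov chain. If $j_n\in\mathcal N$, we choose $\zeta_n\in\mathcal Z_{j_n}$ with probability $q_{\zeta_n}$ and put $j_{n+1}:=k_{\zeta_n}$. If $j_n\notin\mathcal N$, the chain stops. We claim that for some large $j_0$ the chain runs forever with positive probability. This is clear in the first case of~(d). In the second case there is a constant $C_1$ such that
\[
\sum_j\frac1j\sum_{\zeta\in\mathcal Z_j,\ k_\zeta=k}q_\zeta\leq\frac{C_1}k
\]
for large $k$. Take a large integer $x$ and choose $j_0$ uniformly from $\{x,\dots,2x-1\}$. By induction, the probability that $j_n$ is defined and equal to $k$ is at most $2C_1^n/k$. There exists $\alpha>0$ such that the sum of $1/k$ over all $k\geq y$ outside $\mathcal N$ is $O(y^{-\alpha})$. Fix $L\geq2$ with $L^\alpha\geq2C_1$. For large $x$ we have $j_n\geq L^nx$ by~(a). So the probability of stopping is at most
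\[
C\sum_{n=0}^\infty C_1^n(L^nx)^{-\alpha}\leq2Cx^{-\alpha}<1.
\]
This proves the claim, and we fix such a $j_0$.

By~\eqref{lip} and~\eqref{nest}, an infinite path $(\zeta_n)$ determines unique points $\xi_n\in D(\zeta_n,20d_{\zeta_n})$ with $\xi_n=\psi_{\zeta_n}(\xi_{n+1})$. Their real parts satisfy $|t_n-j_n|\leq6$, so $\exp\xi_0\in I(f)$. If~\eqref{fast} holds, then for large $n$
\[
t_{n+1}\geq b(j_n-j_n^{1-\beta})-7\geq b(t_n-t_n^{1-\beta/2}).
\]
The assertions about $A(f)$ and $J(f)$ thus follow from Lemma~\ref{orbit}. Let $\mu$ be the distribution of $\xi_0$ on the event that the chain does not stop. By the mass distribution principle it suffices to show that $\mu(U)\leq Cj_0^\kappa(\diam U)^s$ for every disk~$U$.

Consider the infinite paths for which $\xi_0\in U$. A single path has probability $0$ by~\eqref{qz}, so we may assume that there are at least two. Let $\zeta_0,\dots,\zeta_{n-1}$ be their longest common initial segment, possibly empty, and put $\Pi:=\prod_{i<n}\frac23d_{\zeta_i}$. By~\eqref{qz} this segment has probability at most $\Pi^s(j_0/j_n)^\kappa$. By~\eqref{lip} the points $\xi_n$ of our paths form a set $U'$ of diameter $\rho\leq\diam U/\Pi$. At least two different points $\zeta_n$ occur, and their disks $\Delta_{\zeta_n}$ are disjoint. Hence $80d_{\zeta_n}\leq\rho$ for each of them, and $X_{j_n,\zeta_n}$ lies within distance $420d_{\zeta_n}\leq6\rho$ of~$U'$. By~(c), the sum of the corresponding $q_{\zeta_n}$ is at most $Cj_n^\kappa\rho^s$. Therefore
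\[
\mu(U)\leq\Pi^s(j_0/j_n)^\kappa\,Cj_n^\kappa\rho^s\leq Cj_0^\kappa(\diam U)^s.\qedhere
\]
\end{proof}

In the rest of this section $w:=a/a'$. Where $w$ is large, regular points will come from Lemma~\ref{main}. The next lemma deals with the other radii.

\begin{lemma}\label{rect}
Let $0<\gamma\leq1/100$. Suppose that $t$ is sufficiently large, that~\eqref{reg} holds with $g=a$, and that
\[
w(t)\leq t^{3\gamma}\quad\text{and}\quad b(t)\leq t^pa(t).
\]
Put $h:=t^{-4\gamma}w(t)$ and $\theta:=t^{-p-5\gamma}$. Divide $\{\zeta\in S:|\re\zeta-(t-10h)|\leq h/2\}$ by horizontal cuts into $\lceil2\pi/h\rceil$ congruent rectangles. Then there are $N\geq\max\{1,\theta/h\}$ rectangles each of which contains a set $X$ of regular points such that
\begin{gather}
\area X\geq t^{-16\gamma}h^2,\label{X1}\\
a(t)/t\leq u\leq t^pa(t)\quad\text{and}\quad|\varphi|\geq t^{-6\gamma}u/h\quad\text{on }X,\label{X2}\\
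\area\{\zeta\in X:|u(\zeta)-y|\leq1\}\leq Ct^{12\gamma}h^2/y\quad\text{for }y\geq1.\label{X3}
\end{gather}
\end{lemma}

\begin{proof}
Note that $h\leq t^{-\gamma}$. Denote the rectangles by $R_i$ and their centers by $c_i$, and let $K_i$ be the larger of $a(t)$ and $\sup_{D(c_i,5h)}u$. Then $t\leq a(t)\leq K_i\leq t^pa(t)$. As $u^+$ is subharmonic, this supremum is at most $(\pi h^2)^{-1}\int_{D(c_i,6h)}u^+$. The disks $D(c_i,6h)$ have bounded overlap modulo $2\pi i$ and lie in the strip $t-16h\leq\re\zeta\leq t$. Hence
\begin{equation}\label{sumK}
\sum_iK_i\leq Ca(t)/h.
\end{equation}

Put $\lambda:=ha'(t)/4=t^{-4\gamma}a(t)/4$ and $I_i:=\int_{R_i\cap\{u>\lambda\}}|\varphi|$. By~\eqref{reg}, the mean value of $u^+$ increases by at least $2\lambda$ from the left to the right side of our column of rectangles. The mean value of the locally Lipschitz function $\max\{u,\lambda\}$ then increases by at least $\lambda$, and so $\sum I_i\geq2\pi\lambda$. Call $R_i$ good if $I_i\geq t^{-5\gamma}K_ih$. By~\eqref{sumK} the other rectangles contribute at most $\lambda$ to $\sum I_i$. A good rectangle contains a point where $u>0$, so Lemma~\ref{logder} applies to $G$ with $c=c_i$ and $K=K_i$. It gives $I_i\leq CK_ih\leq Ct^pa(t)h$. Thus there are at least $\max\{1,\theta/h\}$ good rectangles.

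Fix a good rectangle $R$, with center $c$ and constant $K$. Let $X'$ be the part of $R$ where $u>\lambda$ and $|\varphi|\geq t^{-6\gamma}K/h$. By H\"older's inequality and Lemma~\ref{logder}(ii),
\[
\tfrac12t^{-5\gamma}Kh\leq\int_{X'}|\varphi|\leq CKh^{1/3}(\area X')^{1/3},
\]
so that $\area X'\geq t^{-15\gamma}h^2/C$. (A similar step occurs in~\cite[Lemma~2.5]{Cui}.) Remove from $X'$ the exceptional set of Lemma~\ref{logder}(iii) for $\Lambda=t^{16\gamma}$ and $\rho=hK^{-2/3}$. This set has area $O(t^{-16\gamma}h^2)$. The remaining set $X$ therefore satisfies~\eqref{X1} and~\eqref{X2}.

If $\zeta\in X$, then $|\varphi|\leq t^{16\gamma}K/h\leq t^{22\gamma}|\varphi(\zeta)|$ in $D(\zeta,\rho)$, and $d_\zeta/\rho\leq t^{6\gamma}K^{-1/3}$. Schwarz's lemma gives
\[
|\varphi-\varphi(\zeta)|\leq200\,t^{28\gamma-1/3}|\varphi(\zeta)|\quad\text{in }\Delta_\zeta.
\]
So $\zeta$ is regular. In $\Delta_\zeta\subset D(c,2h)$ the function $G$ takes both of the values $\pm G(\zeta)$. Hence $\sup_{D(c,2h)}|G-e^\omega|\geq1$ for every~$\omega$. If $\re\omega\leq K$, then Lemma~\ref{logder}(i) shows that $G-e^\omega$ has at most $CK$ zeros in~$R$. By a change of variables, the integral of $|\varphi|^2$ over the set in~\eqref{X3} is at most $CK$. So this set has area at most $Ct^{12\gamma}h^2/K$. It is empty unless $y\leq K+1$, and~\eqref{X3} follows.
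\end{proof}

We now prove the theorem. Let $1<s<1+1/(1+p)$, so that $p(s-1)<2-s$. Choose $\kappa$ and $0<\gamma\leq1/100$ with
\begin{equation}\label{kappa}
p(s-1)+27\gamma<\kappa<2-s.
\end{equation}
We will verify~(b), (c), (d) and~\eqref{fast} in Proposition~\ref{crit}. Note that~\eqref{fast} implies~(a).

If $t$ is large, satisfies~\eqref{reg} for $g=a$ and has $w(t)>t^{3\gamma}$, then~\eqref{ab} with $h=\log t$ gives
\[
b(t)\leq\frac{t+1}{t-1}\left(1+\frac{2\log t}{w(t)}\right)a(t)\leq(1+t^{-2\gamma})a(t).
\]
Let $Z$ be the set obtained from Lemma~\ref{main} with $\gamma/2$ in place of~$\gamma$. Up to a thin set, it contains all points of $S$ with such a real part~$t$.

Let $\Theta$ be the set of all $t$ which satisfy the hypotheses of Lemma~\ref{rect} and also
\begin{equation}\label{jump}
a(t)\geq t^2a(t-\sqrt t).
\end{equation}
Consider an interval $[\tau,\tau+\sqrt x]$ with $x\leq\tau\leq2x$. At its points $t$ where~\eqref{jump} fails we have $\log a(t)-\log a(\tau)\leq C\log x$. Since $(\log a)'=1/w$, those among them with $w(t)\leq t^{3\gamma}$ form a set of length $O(x^{3\gamma}\log x)$. So the set of all $t$ with $w(t)\leq t^{3\gamma}$ which violate~\eqref{jump} is thin. With~\eqref{hyp2} and Lemma~\ref{convex} we conclude that $\{\zeta\in S\setminus Z:\re\zeta\notin\Theta\}$ is thin.

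A large integer $j$ is said to be of the first kind if $\area(Z\cap Q_j)\geq1$. It is of the second kind if this fails and $\length(\Theta\cap[j,j+1))\geq1/2$. For any other large $j$ the thin set just found has area at least $\pi-1$ in~$Q_j$. Thus the set $\mathcal N$ of integers of either kind has thin complement.

For $j$ of the first kind let $\sigma_j$ be constant on $X_j:=Z\cap Q_j$. Then $\sigma_j\leq1$, which implies~(c). Lemma~\ref{main}(ii) gives~\eqref{fast} and
\[
|\varphi|^{2-s}(j/u)^\kappa\geq\tfrac14(u/j)^{2-s-\kappa}\to\infty,
\]
which is~(b). By Lemma~\ref{main}(iii), these $j$ contribute $O(1/y)$ to the sum in~(d).

Let now $j$ be of the second kind. By Vitali's lemma we can select finitely many $t\in\Theta\cap[j,j+1)$ such that, with $h=h(t)$ as in Lemma~\ref{rect}, the intervals $[t-20h,t+20h]$ are disjoint and $H:=\sum h(t)\geq1/C$. Let $X_j$ be the union of the sets $X$ that belong to the selected~$t$. We give each of the $N=N(t)$ sets belonging to $t$ the mass $h/(HN)$, uniformly distributed. This defines~$\sigma_j$. By~\eqref{X2}, \eqref{jump} and~\eqref{ab} we have $u\geq ta(t-\sqrt t)\geq b(t-\sqrt t-1)$ on these sets, so~\eqref{fast} holds. Since $N\geq\max\{1,\theta/h\}\geq(\theta/h)^{s-1}$, we deduce from~\eqref{X1} that
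\begin{equation}\label{sigma}
\sigma_j\leq\frac{Ct^{16\gamma}}{Nh}\leq Cj^{p(s-1)+21\gamma}h^{s-2}
\end{equation}
on them. By~\eqref{X2} we also have $h^{s-2}\leq t^{6\gamma}|\varphi|^{2-s}u^{-\kappa}$. Hence~(b) follows from~\eqref{kappa}.

To prove~(c), let $D$ be a disk of diameter~$\rho$. By~\eqref{sigma}, the selected $t$ with $h\geq\rho$ contribute at most $Cj^\kappa\rho^s$ to $\int_D\sigma_j$. For the selected $t$ with $h<\rho$ whose rectangles meet $D$, the sum of the numbers $h$ is at most $C\rho$, since their intervals are disjoint. For each of them $D$ meets at most $C\rho/h$ rectangles. This is a proportion at most $\min\{1,C\rho/\theta\}\leq C(\rho/\theta)^{s-1}$ of the $N$ rectangles used. As $\theta^{1-s}\leq Cj^\kappa$, these $t$ also contribute at most $Cj^\kappa\rho^s$.

For~(d), fix $y$ and consider all $t$ selected for some $j\in[x,2x)$ of the second kind. By~\eqref{X1} and~\eqref{X3}, each of them contributes at most $Cx^{28\gamma-1}h(t)/y$ to the sum in~(d). By~\eqref{X2}, it contributes nothing unless $|\log a(t)-\log y|\leq C\log x$. On the interval $[t-h,t]$ the function $\log a$ increases by at most $1$ and by at least $h/(2w(t))\geq hx^{-3\gamma}/C$. No point lies in more than two of these intervals. So the sum of $h(t)$ over the contributing $t$ is at most $Cx^{3\gamma}\log x$, and their total contribution is at most
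\[
Cx^{31\gamma-1}(\log x)/y.
\]
Summing over $x=2^n$ we obtain~(d). Theorem~\ref{thm2} now follows from Proposition~\ref{crit}.\qed

\begin{remark}\label{rem2}
Suppose that~\eqref{growth} holds and that $p>q-1$. With $h:=10x^{-p}$ we have
\[
\int_x^{2x}\log\frac{a(t+h)}{a(t)}\,dt\leq h\log a(2x+1)\leq x^{q-p+o(1)}.
\]
Hence $a(t+h)\leq2a(t)$ for all $t\in[x,2x]$ outside a set of length $x^{q-p+o(1)}$. For these $t$ we obtain $b(t)\leq t^pa(t)$ from~\eqref{ab}. As $q-p<1$, this proves~\eqref{hyp2}.
\end{remark}

\section{Proof of Theorem~\ref{thm3}}\label{sec5}
For an entire function $g$ we write $\tilde g(\zeta):=g(e^\zeta)$. A property holds at \emph{typical} points if the part of $Q_j$ where it fails has area tending to $0$ as $j\to\infty$. Let $\exp_\ell$ be the $\ell$-th iterate of $\exp$. We say that $g$ has \emph{level} $\ell\geq0$ if there are constants $A,c>0$ such that, with
\[
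Y:=\exp_\ell(j^A)\quad\text{and}\quad V:=\exp_{\ell+1}(cj),
\]
the following hold for large $j$:
\begin{itemize}
\item[(L1)] $\log M(e^j,g)\leq Y$;
\item[(L2)] $|\tilde g|\leq Y(1+|\tilde g'|)$ at typical points;
\item[(L3)] $\re\tilde g\geq V$ on a subset of $Q_j$ of area at least $c$.
\end{itemize}
Non-constant polynomials have level~$0$. Every power of $Y$ is $o(V)$. We will increase $A$ without comment in order to absorb constants, powers of $j$ and bounded shifts of~$j$.

\begin{lemma}\label{level}
Let $f=c_0+f_1+\dots+f_n$, where $c_0\in\C$, where $f_k=P_ke^{g_k}$ with polynomials $P_k$, and where $1,f_1,\dots,f_n$ are linearly independent. Suppose that the $g_k$ are not all constant and that the non-constant ones have levels, the largest being~$\ell$. Then, with $V$ as above, the following hold.
\begin{itemize}
\item[(i)] For large $j$ there is a set of regular points in $Q_j$, of area bounded away from~$0$, on which $u\geq V/2$ and $|\varphi|\geq\sqrt V$.
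\item[(ii)] The function $f$ has level $\ell+1$.
\item[(iii)] $F(f)$ has no multiply connected component.
\end{itemize}
\end{lemma}

\begin{proof}
We start with the Wronskian argument from the proof of Borel's theorem on exponential sums. The derivatives $f_k'$ are linearly independent, so the matrix $(f_k^{(i)}/f_k)_{1\leq i,k\leq n}$ is invertible. Hence $f_k=\sum_{i=1}^nB_{ik}f^{(i)}$, where the $B_{ik}$ are rational in $z$ and in derivatives of $g_1,\dots,g_n$. By~(L1) and the lemma on the logarithmic derivative, with error term $O(\log T(2r,f)+\log r)$, we have
\begin{equation}\label{prox}
m(r,f_k/f)+m(r,f_k/f')\leq Y/j\quad\text{for }e^j\leq r\leq e^{j+2}.
\end{equation}
Thus, for $z=e^\zeta$ with $\zeta$ typical,
\begin{equation}\label{nocanc}
|f_k(z)|\leq e^Y\min\{|f(z)|,|f'(z)|\}.
\end{equation}
This gives~(L2) for $f$ at level $\ell+1$, and~(L1) at that level is clear.

Put $g_0:=0$ and $\rho:=Y^{-3}$. Let $\Psi$ be one of the non-constant differences $\tilde g_k-\tilde g_l$. Lemma~\ref{logder}(iii), applied to $\Psi'$ with center $j$, with $h=5$ and with $K=\Lambda=Y$, shows that $|\Psi''/\Psi'|\leq Y^2$ in $D(\xi,\rho)$ for typical~$\xi$. Therefore
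\begin{equation}\label{nearly}
\Psi'=(1+o(1))\Psi'(\xi)\quad\text{in }D(\xi,\rho).
\end{equation}
In such a disk $\re\Psi$ has slope at least $|\Psi'(\xi)|/2$ in a fixed direction, so the set where $|\re\Psi|\leq4\rho^2|\Psi'|$ has relative area $O(\rho)$. By Lemma~\ref{vitali} a typical $\xi$ is not in this set, and then $\re\Psi$ has no zero in $D(\xi,\rho^2)$. We conclude that for typical $\xi$ a single index $k$ maximizes $\re\tilde g_k$ throughout $D(\xi,\rho^2)$.

Let $W$ be the set of all $\xi\in Q_j$ which have the typical properties listed so far, including~(L2) for the $g_k$, and which satisfy $\max_k\re\tilde g_k(\xi)\geq V$. Then $\area W\geq c/2$ by~(L3). Let $\xi\in W$ and let $k$ be the maximizing index. The function $Ge^{-\tilde g_k}$ has modulus at most $e^Y$ in $D(\xi,\rho^2)$, and modulus at least $e^{-2Y}$ at $\xi$ by~\eqref{nocanc}. In particular, $u(\xi)\geq V/2$. We apply Lemma~\ref{logder}(iii) to this function with $h=\rho^2/5$, $K=3Y$, $\Lambda=Y$ and with $\rho^3$ in place of~$\rho$. For all $\zeta\in D(\xi,h)$ outside a set of relative area $O(1/Y)$ we obtain
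\[
|\varphi-\tilde g_k'|\leq Y^9\quad\text{in }D(\zeta,\rho^3).
\]
Now $|\tilde g_k'(\xi)|\geq V/Y-1$ by~(L2), and~\eqref{nearly} applies to $\Psi=\tilde g_k$. So these points $\zeta$ are regular and satisfy $|\varphi(\zeta)|\geq\sqrt V$. By Lemma~\ref{vitali}, the same is true for all points of $W$ outside a set of area $o(1)$. This proves~(i).

If $\zeta$ is regular, then $\re G\geq|G(\zeta)|/2$ on a fixed proportion of $\Delta_\zeta$, by~\eqref{lip}. Apply Vitali's lemma to the disks $\Delta_\zeta$ around the points found in~(i), noting that their radii tend to~$0$. We see that $\re G\geq e^{V/2}/2\geq\exp_{\ell+2}(cj/2)$ on a subset of $Q_j$ whose area is bounded away from~$0$. This completes the proof of~(ii).

For~(iii), let $H(r)$ be the largest of the numbers $M(r,g_k)$. For large $r$ we have $\log M(r,f)\leq2H(r)$. If $e^j\leq r\leq e^{j+1}$, then the Schwarz integral formula and~\eqref{prox} give
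\[
H(r)\leq C\max_kT(2r,e^{g_k})+O(1)\leq CT(2r,f)+O(Y).
\]
Since $Y=o(H(r))$ by~(L3), it follows that $H(r)\leq C\log M(2r,f)$. By Schwarz's lemma, $H(Lr)\geq LH(r)/2$ for $L\geq1$ and large~$r$. Taking $L$ large, we find $h>0$ such that $b(t)\geq2b(t-h)$ for large~$t$. By convexity, $b'(t)\geq b(t)/(2h)$. So $\log M(2r,f)\geq d\log M(r,f)$ for some $d>1$ and all large~$r$. Zheng~\cite[Corollary~5]{Zhe} has shown that this inequality excludes multiply connected Fatou components.
\end{proof}

Let $\mathcal E_0$ be the ring of polynomials and let $\mathcal E_{i+1}$ consist of the finite sums $\sum P_ke^{g_k}$ with polynomials $P_k$ and with $g_k\in\mathcal E_i$. Then $\mathcal E=\bigcup\mathcal E_i$. By passing to a basis of the space spanned by $1$ and its terms, any such sum can be written so that the independence condition of Lemma~\ref{level} holds. Induction on $i$ now shows that every non-constant member of $\mathcal E$ has a level and that the lemma applies to every transcendental $f\in\mathcal E$.

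Let $\sigma_j$ be constant on the set in part~(i) of the lemma. These densities are uniformly bounded, so the hypotheses of Proposition~\ref{crit} hold with $\kappa=0$ and any $s\in(1,2)$. Together with part~(iii) this proves the theorem.\qed

\section{The characteristic of random series and gap series}\label{sec6}
To prove Corollaries~\ref{cor1} and~\ref{cor2} we verify~\eqref{hyp1} in the two cases.

\begin{proof}[Proof of Corollary~\ref{cor1}]
Let $\eps_n=\pm1$ be independent fair signs, independent of the $X_n$. The sequences $(X_n)$ and $(\eps_nX_n)$ have the same law. By Fubini's theorem we may thus assume that $f(z)=\sum\eps_nc_nz^n$ with fixed~$c_n$. A theorem of Nazarov, Nishry and Sodin~\cite{NNS} says that there is an absolute constant $C$ such that
\[
\mathbb E\int_0^{2\pi}\Bigl|\log\Bigl|\sum\eps_n\alpha_ne^{in\theta}\Bigr|\Bigr|\,d\theta\leq C\quad\text{whenever }\sum|\alpha_n|^2=1.
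\]
Put $v(t):=\frac12\log\sum|c_n|^2e^{2nt}$, so that $v(t)\geq t$ for large~$t$. Then $\mathbb E\,(v(t)-a(t))^+\leq C$, and hence almost surely
\[
\int_1^\infty(v(t)-a(t))^+\,t^{-5/4}\,dt<\infty.
\]
It follows that almost surely $a(t)\geq v(t)-\sqrt t$ outside a thin set.

On the other hand, the Cauchy--Schwarz inequality gives
\[
b(t)\leq v(t+h)-\tfrac12\log(1-e^{-2h}).
\]
We take $h=1/v(t)$. By the Borel--Nevanlinna lemma~\cite[Chapter~3, Theorem~1.2]{GO}, we have $\sqrt{v(t+h)}\leq\sqrt{v(t)}+1$ outside a set of finite length. For large $t$ outside this set we thus have $b\leq v+3\sqrt v$. Altogether $b(t)\leq(1+5/\sqrt t)\,a(t)$ outside a thin set.
\end{proof}

For Fej\'er gaps the relation $\log M(r,f)\sim T(r,f)$, outside an exceptional set, goes back to Murai~\cite{Mur}; see also~\cite{HR}. We need it with a rate. We use Nazarov's form of Tur\'an's lemma~\cite{Naz}: if $P$ is a trigonometric polynomial with at most $N$ terms and $E$ is a subset of the circle of normalized measure at least $\eta$, then
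\begin{equation}\label{turan}
\max|P|\leq(C/\eta)^{N}\sup_E|P|,
\end{equation}
with an absolute constant~$C$.

\begin{proof}[Proof of Corollary~\ref{cor2}]
Put $N(y):=1+\sqrt y+\#\{k:\lambda_k\leq y\}$. The gap condition gives $\sum_i2^{-i}N(2^i)<\infty$. Write $b=b(t)$, $\nu=b'(t)$ and $\eta=t^{-1/5}$. We claim that
\begin{equation}\label{few}
N(4\nu)\leq\eta^2b
\end{equation}
outside a thin set. On the subinterval of $[x,2x]$ where $2^i\leq\nu<2^{i+1}$, the positive function $b$ has slope at least $2^i$, and~\eqref{few} can fail only while $b<(2x)^{2/5}N(2^{i+3})$. This happens on a set of length at most $(2x)^{2/5}2^{-i}N(2^{i+3})$. Summing over $i$ proves the claim.

Suppose that $t$ is large and satisfies~\eqref{few}, as well as~\eqref{reg} with $g=b$ and $\gamma=1/10$. With $h:=\eta b/\nu$ we then have $b(t+h)\leq(1+2\eta)b$ and $1/h\leq\nu\leq b^2$. Since $\eta b\geq b^{4/5}$, Cauchy's estimates yield
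\[
\sum_{\lambda_k>4\nu}|c_k|e^{\lambda_kt}\leq\frac{e^{(1+2\eta)b-4\nu h}}{1-e^{-h}}\leq(1+b^2)e^{(1-2\eta)b}\leq\tfrac12e^{(1-\eta)b}.
\]
The other terms of $f(e^{t+i\theta})$ form a trigonometric polynomial $P$ with at most $\eta^2b$ terms and with $\max|P|\geq e^b/2$. By~\eqref{turan}, the set where $|P|\leq e^{(1-\eta)b}$ has normalized measure less than~$\eta$. Therefore
\[
a(t)\geq(1-\eta)\bigl((1-\eta)b(t)-\log2\bigr),
\]
and~\eqref{hyp1} holds with $\delta=1/6$.
\end{proof}

\end{document}
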